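\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Construction}[Theorem]{Construction}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\mC}{\mathcal C}
\newcommand{\mP}{\mathcal P}
\newcommand{\mZ}{\mathcal Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\mathbf e}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Ad}{Ad}
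\DeclareMathOperator{\Out}{Out}

\title{Fusion Categories Acting on Noncommutative Tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a unitary fusion category acts on a noncommutative torus if and only if the greatest common divisor of the dimensions of the irreducible rational representations of its fusion ring is a power of two. The torus can be taken simple and the action outer. Examples include all weakly integral categories, the Asaeda--Haagerup categories and $SU(2)_k$ for an explicit set of levels. We also identify the anomalies of finite orientation-preserving symmetry groups of an irrational rotation algebra as cup products.
\end{abstract}

\section{Introduction}

An \emph{action} of a unitary fusion category $\mC$ on a unital $C^*$-algebra $A$ is a unitary tensor functor from $\mC$ to the $A$-$A$ correspondences that are finitely generated and projective as right modules. It is \emph{outer} if the functor is fully faithful. Given a lattice $L$ of rank $n\ge1$ with a real alternating form $\Theta$, the \emph{noncommutative $n$-torus} $A_\Theta$ is the universal $C^*$-algebra on unitaries $u_l$, $l\in L$, with
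\[
 u_lu_m=\ee\big(\tfrac12\Theta(l,m)\big)\,u_{l+m},\qquad \ee(t)=e^{2\pi it}.
\]
The simple $2$-tori are the irrational rotation algebras $A_\theta$.

Every unitary fusion category acts on the hyperfinite $\mathrm{II}_1$ factor. On $C^*$-algebras, $K$-theory imposes restrictions, and existence has to be studied one class of algebras at a time. There are results for AF algebras \cite{CHPJ}, for Kirchberg algebras \cite{Izumi,Kitamura} and for anomalous group actions \cite{EGP,Jones}. Evans and Jones \cite{EJ} took up the problem of finding actions on noncommutative tori. They constructed actions of the Haagerup--Izumi categories on $2$-tori, of the even part of the $E_8$ subfactor on a $3$-torus, and of $PSU(2)_{15}$ on a $4$-torus.

Here we solve the existence problem for all unitary fusion categories. Write $R$ for the fusion ring of $\mC$, and put
\[
 g(\mC)=\gcd\{\dim_\QQ V \mid V\text{ a simple $R\otimes\QQ$-module}\}.
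\]
Theorem~\ref{thm:main} states that \emph{$\mC$ acts on a noncommutative torus if and only if $g(\mC)$ is a power of two, and that it then acts outerly on a simple $n$-torus for every large $n$}. Thus the answer depends on the fusion rules alone. The main point is to realize an arbitrary $R$-lattice as $K_1$ of a simple algebra with an action of $\mC$, without creating torsion or divisibility in $K_0$. The tools for this are built in Section~\ref{sec:cons}.

We do not determine the least possible $n$ in general. For $n=2$, we give a sufficient condition in Section~\ref{sec:two}, which leads to a complete answer for quantum $SU(2)$ in Section~\ref{sec:examples}. In fixed dimension the associator does matter, as we show in Section~\ref{sec:anomalies}.

\section{Constructions of actions}\label{sec:cons}

We take $\mC$ to be strict and suppress the canonical unitaries distributing $\otimes$ over $\oplus$. Let $r$ be the rank of $R$, and let $d\colon R\to\RR$ be the Frobenius--Perron dimension; see \cite[Chapter~3]{EGNO}. Call an object of $\mC$ \emph{full} if it contains every simple object. By Frobenius reciprocity, the tensor product of a full object with a non-zero object, in either order, is full.

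We view the objects of $\mC^a$ as columns. A $b\times a$ matrix $S$ of objects gives a functor $S\otimes-$ from $\mC^a$ to $\mC^b$, which commutes with tensoring on the right. It induces a map of right $R$-modules $[S]\colon R^a\to R^b$.

\begin{Construction}\label{cons:block}
Let $S_0$ and $S_1$ be $b\times a$ matrices of objects, where $S_0$ has no zero row, and put
\[
 f=[S_0]-[S_1]\colon\ R^a\longrightarrow R^b.
\]
The objects of the $C^*$-category $\mP$ are the pairs $(U,w)$, with $U\in\mC^a$ and $w\colon S_0\otimes U\to S_1\otimes U$ unitary. An arrow $(U,w)\to(U',w')$ is a pair $(m,h)$, where $m\colon U\to U'$ and $h$ is a continuous path in $\Hom(S_0\otimes U,S_0\otimes U')$ with
\[
 h(0)=1\otimes m,\qquad h(1)=w'^*(1\otimes m)w.
\]
Composition, adjoints and direct sums are formed pointwise. The category $\mC$ acts on $\mP$ from the right by
\[
 (U,w)\otimes X=(U\otimes X,w\otimes1),\qquad (m,h)\otimes\phi=(m\otimes\phi,h\otimes\phi).
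\]
We call $(U,w)$ \emph{full} if all entries of $U$ are full. The entries of $S_0\otimes U$ are then full as well.
\end{Construction}

\begin{Lemma}\label{lem:block}
Let $Q$ be a full object of $\mP$.
\begin{enumerate}
\item[(i)] For any $Q'$, the projection $1_Q$ generates $\End(Q\oplus Q')$ as an ideal. In particular, there are finitely many $\xi_i\colon Q\to Q'$ with $\sum\xi_i\xi_i^*=1_{Q'}$.
\item[(ii)] We have $K_0(\End Q)=\ker f$ and $K_1(\End Q)=\coker f$. Under these identifications, the inclusion $\End Q\subset\End(Q\oplus Q')$ induces the identity.
\end{enumerate}
\end{Lemma}

\begin{proof}
For every object $(U,w)$ there is an extension
\begin{equation}\label{eq:ext}
 0\longrightarrow C_0\big((0,1),\End(S_0\otimes U)\big)\longrightarrow\End(U,w)\longrightarrow\End U\longrightarrow0.
\end{equation}
So an irreducible representation of $\End(U,w)$ takes $(m,h)$ to one isotypic block of one entry of $m$ or of some $h(t)$. Apply this to $Q\oplus Q'$. As $Q$ is full, no irreducible representation kills $1_Q$, which gives (i).

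For full $U$, the $K_0$-groups of $\End U$ and $\End(S_0\otimes U)$ are $R^a$ and $R^b$. The exponential map of \eqref{eq:ext} is, up to sign, the difference $f$ of the two endpoint maps. The six term sequence and its naturality give (ii).
\end{proof}

\begin{Construction}\label{cons:limit}
Fix full objects $P_1,\dots,P_s$ of $\mP$ and an $s\times a$ matrix $E$ of objects with no zero column. Let $J$ be the $s\times b$ matrix all of whose entries are the unit object $\one$. For $t\in[0,1]$, define $\eps_t\colon\mP\to\mC^s$ by
\[
 \eps_t(U,w)=(E\otimes U)\oplus(J\otimes S_0\otimes U),\qquad
 \eps_t(m,h)=(1\otimes m)\oplus(1\otimes h(t)).
\]
In the other direction, define
\[
 \iota\colon\ \mC^s\longrightarrow\mP,\qquad Y\longmapsto\bigoplus_jP_j\otimes Y_j.
\]
Both functors commute with the right action of $\mC$. We have $\eps_t\iota=W\otimes-$, where $W$ is the $s\times s$ matrix with columns $\eps_t(P_j)$. It is independent of $t$, and its entries are full.

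Let $t_0,t_1,\dots$ enumerate the rationals in $(0,1)$, and set
\[
 \Phi_n=\mathrm{id}_\mP\oplus\iota\eps_{t_n},\qquad Q_0=P_1,\qquad Q_{n+1}=\Phi_n(Q_n).
\]
The $Q_n$ are full, and the $\Phi_n$ are isometric on arrows. With the $\Phi_n$ as connecting maps, form the completed limits
\[
 A=\varinjlim\End Q_n,\qquad F(X)=\varinjlim\Hom(Q_n,Q_n\otimes X).
\]
Then $F(X)$ is an $A$-$A$ correspondence, with
\[
 z\cdot\xi\cdot z'=(z\otimes1_X)\xi z',\qquad\langle\xi,\eta\rangle=\xi^*\eta,
\]
and we have bimodule maps
\begin{equation}\label{eq:tensorator}
 F(X)\otimes_AF(Y)\longrightarrow F(X\otimes Y),\qquad\xi\otimes\eta\longmapsto(\xi\otimes1_Y)\eta.
\end{equation}
\end{Construction}

\begin{Definition}
A $C^*$-algebra is \emph{admissible} if it is unital, simple, separable and nuclear, satisfies the universal coefficient theorem, and has a unique tracial state $\tau$.
\end{Definition}

\begin{Proposition}\label{prop:limit}
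In Construction~{\rm\ref{cons:limit}}, the algebra $A$ is admissible and $F$ is an outer action of $\mC$. If $1+[W]$ is an automorphism of $R^s$, then
\[
 K_0(A)\cong\ker f,\qquad K_1(A)\cong\coker f.
\]
If, in addition, $s=a=1$, then $\tau$ is a positive multiple of $d$ on $\ker f\subset R$.
\end{Proposition}

\begin{proof}
\emph{The action.} The maps \eqref{eq:tensorator} are natural, associative and isometric. Lemma~\ref{lem:block} provides $\xi_i\in\Hom(Q_0,Q_0\otimes X)$ with $\sum\xi_i\xi_i^*=1$, and this identity persists in the limit. So $F(X)$ is finitely generated and projective. Also, \eqref{eq:tensorator} is onto, because $\zeta=\sum(\xi_i\otimes1)\big((\xi_i^*\otimes1)\zeta\big)$ for $\zeta\in F(X\otimes Y)$.

\emph{Simplicity.} As a limit of separable type I algebras, $A$ is nuclear and satisfies the universal coefficient theorem. Let $z\in\End Q_n$ be non-zero. Since $E$ and $J$ have no zero column and every tail of $(t_k)$ is dense, $\eps_{t_k}(z)\neq0$ for some $k\ge n$. The image of $z$ in $\End Q_k$ has $z$ as a direct summand. Hence its image in $\End Q_{k+1}$ has a direct summand $1_{P_j}\otimes y$, with $y$ a non-zero endomorphism in $\mC$. The ideal it generates contains the projection onto $P_j\otimes Y_0$ for some simple $Y_0$. This object is full, so the ideal is everything by Lemma~\ref{lem:block}. Every non-zero closed ideal of $A$ meets some $\End Q_n$, so $A$ is simple.

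\emph{The trace.} Each $\End Q_n$ has a tracial state, so $A$ has one, say $\tau$. By Lemma~\ref{lem:block}(i), its restriction to $\End Q_n$ extends uniquely to a trace $\mu_n$ on $\mP$. By this we mean a family of positive functionals on all endomorphism algebras, with $\mu_n(\xi^*\xi)=\mu_n(\xi\xi^*)$ for all arrows $\xi$. Uniqueness gives $\mu_n=\mu_{n+1}\Phi_n$, that is,
\begin{equation}\label{eq:trace}
 \mu_n(z)=\mu_{n+1}(z)+\mu_{n+1}(\iota\eps_{t_n}z).
\end{equation}
The trace $\mu_n\iota$ on $\mC^s$ is determined by the functional $\sigma_n\colon R^s\to\RR$ with $\sigma_n[Y]=\mu_n(1_{\iota Y})$. By \eqref{eq:trace},
\[
 \sigma_n=\sigma_{n+1}\circ(1+[W]).
\]
In the basis of simple objects, the $\sigma_n$ are non-negative and $[W]$ has strictly positive entries. The Perron--Frobenius theorem gives $\sigma_n=c\lambda^{-n}\sigma$, where $\lambda>1$ and $\sigma$ are the Perron eigenvalue and a fixed Perron eigenfunctional of $1+[W]$. In particular $\mu_n(1_{P_1})\to0$. By Lemma~\ref{lem:block}(i), $\mu_n(z)\to0$ for every fixed endomorphism $z$ in $\mP$. Summing \eqref{eq:trace}, we get
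\begin{equation}\label{eq:sum}
 \mu_n(z)=\sum_{k\ge n}\mu_{k+1}(\iota\eps_{t_k}z).
\end{equation}
So $\tau$ is determined by $c$, and $c$ is determined by $\tau(1)=1$.

\emph{$K$-theory.} The $\eps_t$ are homotopic and induce one map $\eps_*\colon\ker f\to R^s$. The functor $\iota$ induces $\iota_*\colon R^s\to\ker f$, and $\eps_*\iota_*=[W]$. By Lemma~\ref{lem:block}(ii), each connecting map induces $1+\iota_*\eps_*$ on $K_0$. If $1+[W]$ is invertible, this has the inverse $1-\iota_*(1+[W])^{-1}\eps_*$. On $K_1$ the connecting map is the identity, since $\iota\eps_t$ factors through a finite-dimensional algebra. This gives $K_*(A)$.

If $s=a=1$, we may take $\sigma=d$, and $\eps_*$ is left multiplication by the class of a non-zero object. The claim about $\tau$ then follows from \eqref{eq:sum}.

\emph{Outerness.} The centre of $A$ is trivial. By Frobenius reciprocity, it suffices to show that $F(X)$ has no non-zero central vector when $X\not\cong\one$ is simple. Suppose that $\xi$ is one. Then $\xi^*\xi$ is a scalar, which we normalize to be $1$. Choose $\xi'\in\Hom(Q_n,Q_n\otimes X)$ with $\|\xi-\xi'\|<\frac14$. Then
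\begin{equation}\label{eq:approx}
 \xi'^*\xi'\ge\big(\tfrac34\big)^2,\qquad\|v\cdot\xi'-\xi'\cdot v\|\le\tfrac12\quad\text{for all contractions }v\in A.
\end{equation}
Let $\eta\colon Y\to Y\otimes X$ be the first entry of $\eps_{t_n}(\xi')$. Then $Y\ne0$ and $\|\eta\|\ge\frac34$.

For $j\ge1$, the object $Q_{n+1+j}$ has the orthogonal summands
\[
 P_1\otimes Y\qquad\text{and}\qquad P_1\otimes W_{11}^{\otimes j}\otimes Y.
\]
The image of $\xi'$ is block diagonal and equals $1\otimes\eta$ on both. Since $W_{11}$ is full and $\mC$ has at least two simple objects, for large $j$ there is an isometry $i\colon Y\otimes\bar Y\to W_{11}^{\otimes j}$. Choose also an isometry $\kappa\colon\one\to\bar Y\otimes Y$. Then
\[
 v=1_{P_1}\otimes\big((i\otimes1_Y)(1_Y\otimes\kappa)\big)
\]
is a partial isometry in $A$, mapping the first summand into the second. We have
\[
 v^*v\cdot\xi'=1_{P_1}\otimes\eta,\qquad
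 v^*\cdot\xi'\cdot v=1_{P_1\otimes Y}\otimes\big((\kappa^*\otimes1_X)(1_{\bar Y}\otimes\eta)\kappa\big).
\]
The last bracket lies in $\Hom(\one,X)=0$. So \eqref{eq:approx} gives $\|\eta\|\le\frac12$, a contradiction.
\end{proof}

\begin{Remark}
The algebras $\End Q$ are Elliott--Thomsen building blocks, and the use of point evaluations to obtain a simple limit is due to Goodearl \cite{Goodearl}. Actions defined by inductive limits of module categories are the method of \cite{CHPJ} and \cite{EJ}. The proof of outerness is a form of Ocneanu's compactness argument. For purely infinite algebras, actions with prescribed $K$-theory were constructed by Kitamura \cite{Kitamura}.
\end{Remark}

\begin{Remark}\label{rem:transport}
Outer actions pass to Morita equivalent unital algebras. They also pass from $A$ to $A\otimes D$, for admissible $D$, by way of $X\mapsto F(X)\otimes D$. Indeed, slicing a central vector of $F(X)\otimes D$ with functionals on $D$ gives central vectors of $F(X)$.
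\end{Remark}

To recognize a torus we use the classification theorem in the following form. Let $\mZ$ be the Jiang--Su algebra. Two $\mZ$-stable admissible algebras are isomorphic if their invariants $(K_0,[1],\tau\colon K_0\to\RR,K_1)$ are isomorphic \cite{CETWW,GLN,TWW}. In such an algebra, every class of positive trace is represented by a projection over the algebra \cite{Rordam}. We also use that $K_0(A_\Theta)$ and $K_1(A_\Theta)$ are free of rank $2^{n-1}$, and that the range of the canonical trace on $K_0(A_\Theta)$ is generated by $1$ and the Pfaffians of the principal submatrices of $\Theta$ \cite{Elliott84}.

\begin{Lemma}\label{lem:recognition}
Let $A$ be admissible with $K_0(A)\cong K_1(A)\cong\ZZ^{2^{n-1}}$, where $n\ge2$. Suppose that $\tau(K_0(A))$ has rank $n$, and choose a basis $\gamma_1,\dots,\gamma_n$ of it with $\gamma_1>0$. Then $A\otimes\mZ$ is Morita equivalent to the simple $n$-torus $C(\TT^{n-1})\rtimes\ZZ$, where $\ZZ$ acts by rotation through $(\gamma_2/\gamma_1,\dots,\gamma_n/\gamma_1)$.
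\end{Lemma}

\begin{proof}
The rotation is minimal and uniquely ergodic, so the crossed product is admissible. It is $\mZ$-stable by \cite{TW}. Its matrix $\Theta$ is supported on the first row and column. Hence the Pfaffians of size at least four vanish, and its trace range is $\Gamma=\sum\ZZ\gamma_j/\gamma_1$.

Tensoring with $\mZ$ does not change the invariant of $A$. Cut a matrix algebra over $A\otimes\mZ$ down by a projection of trace $\gamma_1$. The normalized trace of this corner also has range $\Gamma$. For both algebras, $\tau\colon K_0\to\Gamma$ has a splitting that sends the basis element $1$ to $[1]$, and its kernel is free of rank $2^{n-1}-n$. So the two invariants are isomorphic.
\end{proof}

\section{The example of the Ising category}

Let $\mC$ have simple objects $\one$, $\psi$ and $\sigma$, with $\psi^2=1$, $\psi\sigma=\sigma$ and $\sigma^2=1+\psi$. We take $a=b=s=1$ and the following data:
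\begin{enumerate}
\item[(i)] $S_0=\psi$ and $S_1=\one$;
\item[(ii)] $P_1=(U,w)$, with $U=\one\oplus\psi\oplus\sigma$ and any unitary $w\colon\psi\otimes U\to U$;
\item[(iii)] $E=\sigma\oplus\sigma$.
\end{enumerate}
Then $[W]=(2\sigma+\psi)(1+\psi+\sigma)=3+3\psi+5\sigma$, and $1+[W]$ is a unit, since
\[
 (4+3\psi+5\sigma)(-3-4\psi+5\sigma)=1.
\]
Proposition~\ref{prop:limit} gives an outer action on an admissible algebra with
\[
 K_0=\ZZ(1+\psi)\oplus\ZZ\sigma,\qquad K_1=R/(\psi-1)\cong\ZZ[\sqrt2].
\]
The trace range is proportional to $\sqrt2\,\ZZ+2\ZZ$. By Lemma~\ref{lem:recognition}, $\mC$ acts outerly on $A_{\sqrt2}$.

\section{The classification}\label{sec:classification}

\begin{Theorem}\label{thm:main}
For a unitary fusion category $\mC$, the following are equivalent.
\begin{enumerate}
\item[(i)] $\mC$ acts on some noncommutative torus.
\item[(ii)] For all sufficiently large $n$, $\mC$ acts outerly on a simple noncommutative $n$-torus.
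\item[(iii)] $g(\mC)$ is a power of two (possibly $1$).
\end{enumerate}
\end{Theorem}

The condition (iii) will be met with the help of the following source of algebras.

\begin{Proposition}\label{prop:ranks}
Let $N$ be a right $R$-module that is free of finite rank over $\ZZ$. For every sufficiently large $j$, there is an outer action of $\mC$ on an admissible algebra $A$ such that $K_1(A)\cong N$ and $K_0(A)$ is free of rank $\rk N+jr$.
\end{Proposition}

\begin{proof}
Choose a presentation $N=\coker(f_0\colon R^{a_0}\to R^b)$ with $a_0,b\ge1$. Write $f_0=[T_0]-[T_1]$, where $T_0$ and $T_1$ are matrices of non-zero objects. For any $a\ge2a_0+2$, consider the $b\times a$ block matrices
\[
 S_0=(T_0\ \ T_1\ \ 0),\qquad S_1=(T_1\ \ T_0\ \ 0).
\]
Then $f=(f_0\ \ {-f_0}\ \ 0)$ has cokernel $N$, and its kernel is free of rank $\rk N+(a-b)r$. By Proposition~\ref{prop:limit}, it remains to make $1+[W]$ invertible.

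Let $H$ be the sum of all simple objects, and let $Y$ be a $2\times2$ matrix of full objects, to be chosen. Take $s=2$ and
\[
 P_j=\big((H,\dots,H,Y_{1j},Y_{2j}),\,w\big),\qquad
 E=\begin{pmatrix}\one&\cdots&\one&\one&0\\ \one&\cdots&\one&0&\one\end{pmatrix},
\]
where $w$ interchanges the two summands coming from $T_0$ and $T_1$. Then $[W_{ij}]=w_0+[Y_{ij}]$, where $w_0\in R$ does not depend on $i$, $j$ or $Y$. For $h=k[H]$, the matrix
\[
 V=\begin{pmatrix}1&h\\0&1\end{pmatrix}\begin{pmatrix}1&0\\h&1\end{pmatrix}\begin{pmatrix}1&h\\0&1\end{pmatrix}
 =1+\begin{pmatrix}h^2&2h+h^3\\h&h^2\end{pmatrix}
\]
is invertible over $R$. For large $k$, all coefficients of the elements $(V-1)_{ij}-w_0$ are positive. Let these elements be the classes $[Y_{ij}]$. Then $1+[W]=V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Clearly (ii) implies (i). An action $F$ on $A_\Theta$ makes $K_0(A_\Theta)$ a right $R$-module, through $[M]\cdot[X]=[M\otimes_{A_\Theta}F(X)]$. So $g(\mC)$ divides $2^{n-1}$, and (i) implies (iii).

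Assume (iii). Every finite-dimensional $R\otimes\QQ$-module contains an invariant lattice. The ranks of these lattices form a submonoid, hence a subgroup, of $\ZZ/r$, and this subgroup is generated by $g(\mC)$. It therefore contains all large powers of two. Some residue is taken by infinitely many of these powers. So there is a lattice $N$ with
\[
 \rk N\equiv2^{m-1}\pmod r\qquad\text{for infinitely many }m.
\]
For large such $m$, we have $2^m=2\rk N+jr$ with $j$ large. Proposition~\ref{prop:ranks} gives an outer action on an admissible algebra $A$ for which $K_0(A)\oplus K_1(A)$ is free of rank $2^m$.

Next we adjust the trace. Let $\Gamma=\tau(K_0(A))$, a free abelian group of rank $\rho\ge1$. Choose $t\ge2$ so large that $n=\rho t$ satisfies $2^{n-1-m}\ge t$. Choose real numbers $\beta_1=1,\beta_2,\dots,\beta_t$ that are linearly independent over the field $\QQ(\Gamma)$, and a surjection
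\[
 \ZZ^{2^{n-1-m}}\longrightarrow\ZZ\beta_1+\dots+\ZZ\beta_t\subset\RR.
\]
Its image is dense. With the strict order defined by this map, and a preimage of $1$ as order unit, the source is a simple dimension group with a unique state. By \cite{Elliott93}, every countable non-cyclic simple dimension group with order unit is $K_0$ of a unital simple $A\TT$ algebra of real rank zero, whose $K_1$ may be any countable torsion-free abelian group. Thus there is an admissible $D$ with
\[
 K_0(D)\cong K_1(D)\cong\ZZ^{2^{n-1-m}},\qquad\tau(K_0(D))=\ZZ\beta_1+\dots+\ZZ\beta_t.
\]

The algebra $A\otimes D$ is admissible. By the K\"unneth formula, both of its $K$-groups are free of rank $2^{n-1}$. The trace vanishes on the summand $K_1(A)\otimes K_1(D)$ of $K_0$, since this is generated by images of the Bott class of $C(\TT^2)$. So the trace range of $A\otimes D$ is $\Gamma\beta_1\oplus\dots\oplus\Gamma\beta_t$, which has rank $n$. By Lemma~\ref{lem:recognition} and Remark~\ref{rem:transport}, $\mC$ acts outerly on a simple $n$-torus. Tensoring with other simple tori gives every dimension from $n+2$ on.
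\end{proof}

\subsection{Dimension two}\label{sec:two}

\begin{Theorem}\label{thm:two}
If $\mC$ acts on an irrational rotation algebra, then the ring $\mathcal O=d(R)$ has rank at most two. Conversely, if $\mathcal O$ has rank two and $\ker d$ is a principal right ideal, then $\mC$ acts outerly on an irrational rotation algebra.
\end{Theorem}

\begin{proof}
Given an action on $A_\theta$, each object acts on $K_0(A_\theta)=\ZZ+\theta\ZZ$ by an order-preserving endomorphism, hence by a non-negative scalar. The only character of $R$ that is non-negative on objects is $d$. So $\mathcal O\subset\ZZ+\theta\ZZ$.

For the converse, let $\ker d=fR$, and write $f=[S_0]-[S_1]$ with non-zero objects $S_0$ and $S_1$. We take $a=b=s=1$. Then $\coker f\cong\mathcal O$, so $K=\ker f$ has rank two. The algebra $R\otimes\QQ$ is semisimple, and $f$ annihilates its factor $\mathcal O\otimes\QQ$. Hence $K$ is the intersection of $R$ with this factor. It is a two-sided ideal, on which $d$ is injective.

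The element $\varrho=\sum d(X)[X]$ of $R\otimes\RR$, summed over the simple objects, satisfies $x\varrho=d(x)\varrho$ for all $x\in R$. So it lies in $K\otimes\RR$, and $K$ contains the class of a full object $U$. As $f[U]=0$, there is a full object $P_1=(U,w)$. For a non-zero object $E$ we have $[W]=([E]+[S_0])[U]\in K$. Thus $1+[W]$ is the identity on $R/K$, and on $K\cong d(K)$ it is multiplication by
\[
 u=1+\big(d(E)+d(S_0)\big)d(U).
\]
We need $u$ to be a unit of $\mathcal O$.

Choose a unit $u_0>1$ congruent to $1$ modulo $d(U)\mathcal O$, and put
\[
 \delta_k=(u_0^k-1)/d(U)-d(S_0)\in\mathcal O.
\]
Then $\delta_k\to\infty$, while the Galois conjugates $\delta_k'$ stay bounded. Let $d'$ be the conjugate of $d$. Applying $d'$ to $x\varrho=d(x)\varrho$ shows that $d'(\varrho)=0$. Fix $z\in R\otimes\RR$ with $d(z)=0$ and $d'(z)=1$. The point $\delta_k\varrho/d(\varrho)+\delta_k'z$ lies in the affine subspace $\{d=\delta_k,\ d'=\delta_k'\}$. The points of $R$ in this subspace form a coset of the lattice $\ker d$, which has full rank there. So one of them lies within a distance of our point that is bounded independently of $k$. For large $k$ its coefficients are positive, and we let it be $[E]$. Then $u=u_0^k$.

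Proposition~\ref{prop:limit} now gives an outer action on an admissible algebra with $K_0\cong K_1\cong\ZZ^2$, whose trace is injective on $K_0$. Apply Lemma~\ref{lem:recognition} with $n=2$.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Quantum $SU(2)$}

Let $k\ge1$ and $m=k+2$. The fusion ring of $SU(2)_k$ is generated by one element, whose eigenvalues are $2\cos(\pi j/m)$, $0<j<m$. The fusion ring of the even part $PSU(2)_k$ is generated by one element, whose eigenvalues are $1+2\cos(2\pi j/m)$, $0<j\le m/2$. For even $m$, both have a rational eigenvalue. For odd $m$, the degrees of the eigenvalues are in both cases the numbers $\varphi(l)/2$, with $1<l\mid m$. So Theorem~\ref{thm:main} reads as follows.

\begin{Corollary}
Each of $SU(2)_k$ and $PSU(2)_k$ acts on a noncommutative torus if and only if $k$ is even or $\gcd\{p-1\mid p\text{ prime},\ p\mid k+2\}$ is a power of two.
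\end{Corollary}

The first excluded levels are $5$, $9$, $11$ and $17$. If $k+2$ is prime, it has to be a Fermat prime. Besides the level $15$ of \cite{EJ}, we thus obtain the levels $255$ and $65535$. The level $7$ also occurs, although its dimensions generate a cubic field.

Since these fusion rings have one generator, $\ker d$ is generated by the minimal polynomial of its dimension. So Theorem~\ref{thm:two} applies.

\begin{Corollary}
The category $SU(2)_k$ acts on an irrational rotation algebra if and only if $k\le4$. The category $PSU(2)_k$ does so if and only if $k+2\in\{3,4,5,6,8,10,12\}$. The actions can be taken outer.
\end{Corollary}

\begin{proof}
These are the levels at which $d(R)$ has rank at most two. The rank is one only for $SU(2)_1$ and for $PSU(2)_k$ with $k=1,2,4$. The category $SU(2)_1$ is pointed with group $\ZZ/2$, so it is covered by Theorem~\ref{thm:anomalies}(iii) below. For the other three, restrict the action of $SU(2)_k$.
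\end{proof}

\subsection{Weakly integral and exotic categories}

The number $g(\mC)$ divides both $r$ and the degree of the field generated by the dimensions. If either is a power of two, then $\mC$ acts outerly on a simple torus. This covers all weakly integral categories, whose dimensions are square roots of integers. It covers the even parts of the Asaeda--Haagerup subfactor \cite{AH}, whose dimensions lie in $\QQ(\sqrt{17})$. It also covers the even part of rank eight of the extended Haagerup subfactor \cite{BMPS}.

\section{From cup products to anomalies}\label{sec:anomalies}

Let $G$ be a finite group. A \emph{$G$-kernel} on a unital simple algebra $A$ is an embedding $G\to\Out(A)$. Choose lifts $\alpha_g$ and unitaries $v_{g,h}$ with $\alpha_g\alpha_h=\Ad(v_{g,h})\alpha_{gh}$. Then
\begin{equation}\label{eq:anomaly}
 \alpha_g(v_{h,k})\,v_{g,hk}=\ee(\omega(g,h,k))\,v_{g,h}\,v_{gh,k}
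\end{equation}
defines the \emph{anomaly} $\omega\in H^3(G;\RR/\ZZ)\cong H^4(G;\ZZ)$. A $G$-kernel gives an outer action of the corresponding pointed fusion category. For such categories there are explicit formulas.

\begin{Construction}\label{cons:cup}
Let $L$ be a $G$-lattice with an invariant real alternating form $\Theta$, and let $x\in Z^2(G;L^*)$ and $y\in Z^2(G;L)$. Since $G$ is finite, $x=\delta a$ and $y=\delta b$ for $1$-cochains with values in $L^*\otimes\RR$ and $L\otimes\RR$. On $A_\Theta$, put
\[
 \alpha_g(u_l)=\ee\big(a_g(gl)+\Theta(b_g,gl)\big)\,u_{gl},\qquad v_{g,h}=u_{y(g,h)}.
\]
\end{Construction}

\begin{Lemma}\label{lem:cup}
We have $\alpha_g\alpha_h=\Ad(v_{g,h})\alpha_{gh}$, and \eqref{eq:anomaly} holds with a cocycle whose class in $H^4(G;\ZZ)$ is $x\cup y$.
\end{Lemma}

\begin{proof}
The automorphism $\alpha_g\alpha_h\alpha_{gh}^{-1}$ multiplies $u_l$ by $\ee\big(x(g,h)(l)+\Theta(y(g,h),l)\big)$. The first term is an integer, so this automorphism is $\Ad(v_{g,h})$. As $y$ is a cocycle, the two sides of \eqref{eq:anomaly} are multiples of the same $u_l$. Comparing them gives $\omega=a\cup y+c_\Theta$, where
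\[
 c_\Theta(g,h,k)=\Theta\big(b_g,gy(h,k)\big)+\tfrac12\Theta\big(gy(h,k),y(g,hk)\big)-\tfrac12\Theta\big(y(g,h),y(gh,k)\big).
\]
Now $\delta\omega=x\cup y+\delta c_\Theta$ is integral, and this remains true if $\Theta$ is scaled by any real number. So $\delta c_\Theta=0$.
\end{proof}

\begin{Remark}
The lattice extended by the circle, with a real vector space acting on it through a bilinear form, is a crossed module of the kind used by Ganter to present degree four classes of tori \cite[Construction~2.1]{Ganter}. Anomalous actions on twisted crossed products were constructed by Jones \cite{Jones}. The determinant argument in part (ii) below adapts those of Evington and Gir\'on Pacheco \cite{EGP} and Izumi \cite{Izumi}.
\end{Remark}

\begin{Theorem}\label{thm:anomalies}
Let $\theta$ be irrational.
\begin{enumerate}
\item[(i)] Every class in $H^4(G;\ZZ)$ is the anomaly of a $G$-kernel on a tensor power of $A_\theta$.
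\item[(ii)] The anomaly of a $G$-kernel on $A_\theta$ has the form $x\cup y$, with $x\in H^2(G;L^*)$ and $y\in H^2(G;L)$, where $L=K_1(A_\theta)$.
\item[(iii)] If $G$ acts on $L=\ZZ^2$ through $SL_2(\ZZ)$, then every such $x\cup y$ is the anomaly of a $G$-kernel on $A_\theta$.
\end{enumerate}
\end{Theorem}

\begin{proof}
A homomorphism $G\to\Out(A)$, with $A$ admissible and $\mZ$-stable, can be made injective without changing its anomaly: tensor it with the outer action of $G$ that permutes the factors of $\mZ^{\otimes G}\cong\mZ$. So (iii) is Lemma~\ref{lem:cup} with $\Theta=\theta\det$.

For (i), choose an exact sequence $0\to L\to\ZZ G^k\to\ZZ G\to\ZZ\to0$, with class $y\in H^2(G;L)$. By dimension shifting, $x\mapsto x\cup y$ is an isomorphism from $H^2(G;L^*)$ to $H^4(G;\ZZ)$. Apply Lemma~\ref{lem:cup} to $L\oplus L^*$, equipped with $\theta$ times its canonical alternating form. The resulting torus is $A_\theta^{\otimes\rk L}$.

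For (ii), let $\Gamma=\ZZ+\theta\ZZ$. Let $\mathcal U$ be the stable unitary group of $A_\theta$, with identity component $\mathcal U_0$. The de la Harpe--Skandalis determinant \cite{HS} is a homomorphism $\Delta\colon\mathcal U_0\to\RR/\Gamma$ with $\Delta(e^{2\pi ih})=\tau(h)$. It is invariant under automorphisms, since the trace is unique. Every commutator in $\mathcal U$ is a commutator in $\mathcal U_0$, because
\[
 [v,v']\oplus1\oplus1=[v\oplus v^*\oplus1,\ v'\oplus1\oplus v'^*].
\]
So we have an exact sequence of $G$-modules
\[
 0\longrightarrow\RR/\Gamma\longrightarrow\mathcal U/\ker\Delta\longrightarrow L\longrightarrow0.
\]
Choose an additive section $s$. Then $\bar a_g(l)=g\,s(g^{-1}l)-s(l)$ is a $1$-cocycle with values in $\Hom(L,\RR/\Gamma)$. Write the class of $v_{g,h}$ as $s(y(g,h))+c(g,h)$. Equation \eqref{eq:anomaly} says that $y$ is a cocycle and that
\[
 \omega=\bar a\cup y+\delta c\pmod\Gamma.
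\]
Take the connecting homomorphism to $H^4(G;\Gamma)$, and apply the retraction $\Gamma\to\ZZ$ that kills $\theta$. The left side becomes the anomaly, and the right side becomes $x\cup y$, where $x$ is the image of $\bar a$ under the same two maps.
\end{proof}

\begin{Corollary}
If $G$ has no subgroup of index two, then the anomalies of $G$-kernels on $A_\theta$ are exactly the classes $x\cup y$ coming from $G$-lattices of rank two. In particular, every kernel of a perfect finite group on $A_\theta$ has trivial anomaly.
\end{Corollary}

\begin{proof}
Every action of $G$ on $\ZZ^2$ has determinant one, which gives the first claim. Finite subgroups of $SL_2(\ZZ)$ are cyclic. So a perfect group acts trivially on $L$, and then $H^2(G;L)=0$.
\end{proof}

\end{document}
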